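\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{Rich lines in number-field grids by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Currier proved that grids built from an arbitrary number field have
$\Omega(n^2/r^3)$ $r$-rich lines, and so are sharp for the
Szemer\'edi--Trotter theorem. His proof uses Beck's theorem and the
Szemer\'edi--Trotter theorem over $\CC$. We give a short self-contained
proof of the full result, with explicit constants. It rests on one
application of the pigeonhole principle, and uses no incidence theorem
and no arithmetic of primes or ideals.
\end{abstract}

\maketitle

\section{Introduction}

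A line is \emph{$r$-rich} for a point set $P$ if it contains at least $r$
points of $P$. For $2\le r\le\sqrt n$, a set of $n$ points has
$O(n^2/r^3)$ $r$-rich lines. This is due to Szemer\'edi and Trotter
\cite{ST} in $\RR^2$, and to T\'oth \cite{To} and Zahl \cite{Za} in $\CC^2$.

Let $\Lambda=\{\lambda_1,\dots,\lambda_d\}\subset\CC$ be a \emph{nice
basis}: the $\lambda_i$ are linearly independent over $\ZZ$, and
$R=\ZZ\lambda_1+\dots+\ZZ\lambda_d$ is closed under multiplication. For
$x=\sum x_i\lambda_i\in R$ write $\|x\|=\max_i|x_i|$, and put
\[
 A_m(\Lambda)=\{x\in R:\|x\|\le m^{1/d}/3\},\qquad
 K=\sum_{i,j}\|\lambda_i\lambda_j\|\ge1 .
\]
We prove the main theorem of Currier \cite[Theorem 1.3]{Cu2} in the
following explicit form.

\begin{theorem}
Let $\Lambda$ be a nice basis, let $0<\alpha\le1/2$, and let
$P=A_{n^\alpha}(\Lambda)\times A_{n^{1-\alpha}}(\Lambda)$. If
$1\le r\le(6K)^{-d}n^\alpha$, then the number of $r$-rich lines
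determined by $P$ is at least
\[
 \frac{1}{12\cdot54^{4d}K^{3d}}\cdot\frac{n^2}{r^3}.
\]
\end{theorem}

\subsection*{Previous results}
For $\Lambda=\{1\}$, the bound $\Omega(n^2/r^3)$ is due to Erd\H os when
$\alpha=1/2$, to Elekes \cite{El} when $r\asymp n^\alpha$, and to Sheffer
and Silier \cite{SS} in between. Guth and Silier \cite{GS} treated
$\Lambda=\{1,\sqrt k\}$ with $\alpha=1/2$, using Beck's theorem \cite{Be},
a sieve, and divisibility computations. Currier treated arbitrary number
fields, first for $r\asymp n^\alpha$ \cite{Cu1} and then in general
\cite{Cu2}.

The proof in \cite{Cu2} is the only earlier proof of the general statement
that we know. It packs $\Omega(r^2)$ disjoint translates of a small grid
into $P$ and applies Beck's theorem to each. It then uses the complex
Szemer\'edi--Trotter theorem to turn the resulting incidences into distinct
lines. The latter theorem has recently received new proofs by Lewko
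\cite{Le} and by Miao and Xie \cite{MX}, but it remains a substantial input.

\subsection*{What is new}
Our contribution is the proof. We remove both incidence theorems and the
packing, and we do not return to coprimality arguments. Instead we list the
slopes in order of their shortest representing vectors. By pigeonhole, a
line with the $k$th slope contains $O(\sqrt{m/k})$ points of a box of size
$m$ in which that slope occurs. Applied to a small box, this shows that there
are many slopes. Applied to a large box, it shows that there are many lines
of each slope. The only outside fact needed is that a subgroup of $\ZZ^d$
is generated by at most $d$ elements.

The lines we use, those of small slope through an inner box, are the ones in
Erd\H os's construction and in \cite{GS}. They are rich for the same reason
as in \cite{GS,Cu2}. The pigeonhole argument modulo $q$ goes back to
Minkowski; see Betke, Henk and Wills \cite{BHW}. Ordering lattice directions
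by length is familiar from Jarn\'ik's work on convex curves \cite{Ja}.

\section{The proof}

\subsection*{Boxes}
Expanding a product in the basis gives $\|zx\|\le K\|z\|\|x\|$ for
$z,x\in R$. For $u>0$, exactly $(2\lfloor u\rfloor+1)^d-1$ nonzero elements
$x\in R$ satisfy $\|x\|\le u$. This number is $0$ if $u<1$, and lies between
$u^d$ and $(3u)^d$ if $u\ge1$.

Put $X=n^{\alpha/d}/3$ and $Y=n^{(1-\alpha)/d}/3$, so that $X\le Y$ and
$(9XY)^d=n$. Give $R\times R$ the norm
\[
 N(x,y)=\max\{\|x\|/X,\ \|y\|/Y\},
\]
whose unit ball is $P$. Let $Q_t$ be the set of points of $R\times R$ that
have norm at most $t$ and both coordinates nonzero. The count above, with
$u=tX$ and $u=tY$, gives
\begin{equation}\label{eq:size}
 |Q_t|\le nt^{2d}\quad\text{for all }t>0,\qquad\qquad
 |Q_t|\ge9^{-d}nt^{2d}\quad\text{for }t\ge1/X .
\end{equation}

\subsection*{Slopes}
Consider the slopes $s=y/x$ with $x,y\in R\setminus\{0\}$. The
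\emph{height} of $s$ is the least value of $N(x,y)$ over all such
representations of $s$. Since each $Q_t$ is finite, we can list these slopes
as $s_1,s_2,\dots$ so that their heights satisfy $0<h_1\le h_2\le\cdots$.

\begin{lemma}
If $t\ge h_k$, then every line of slope $s_k$ contains at most
$(3t)^d\sqrt{n/k}$ points of $Q_t$.
\end{lemma}

\begin{proof}
Since $t\ge h_k$, there is an integer $q$ with $2t/h_k<q\le3t/h_k$. The
additive group $M=\{(x,y)\in R\times R:y=s_kx\}$ embeds in $R\cong\ZZ^d$ by
its first coordinate, so $|M/qM|\le q^d$. The points of $Q_t$ on the given
line lie in one coset of $M$. If there were more than $q^d$ of them, two
would differ by $qw$ for some nonzero $w\in M$. Then $w$ would represent
$s_k$ and have norm $N(w)\le2t/q<h_k$, which is impossible. So there are at
most $q^d\le(3t)^dh_k^{-d}$ such points.

Finally, $Q_{h_k}$ contains a representative of each of $s_1,\dots,s_k$.
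Hence $k\le nh_k^{2d}$ by \eqref{eq:size}, that is,
$h_k^{-d}\le\sqrt{n/k}$.
\end{proof}

\begin{proof}[Proof of the theorem]
Put $\tau=1/(2Kr^{1/d})$. The hypothesis on $r$ gives $1/X\le\tau\le1/2$.
Let $s_1,\dots,s_D$ be the slopes of height at most $\tau$, and let $L$ be
the set of lines that have one of these slopes and meet $Q_{1/2}$.

\smallskip
\emph{Step 1: every line of $L$ is $r$-rich.}
Such a line has a point $p\in Q_{1/2}$ and a direction vector $v\in Q_\tau$.
There are at least $r+1$ elements $z\in R$ with $\|z\|\le r^{1/d}$. They give
distinct points $p+zv$ on the line, and these lie in $P$ because
\[
 N(p+zv)\le\tfrac12+Kr^{1/d}\tau=1 .
\]

\emph{Step 2: there are many slopes.}
The lines through the origin with slopes $s_1,\dots,s_D$ cover $Q_\tau$. By
\eqref{eq:size} and the lemma with $t=\tau$,
\[
 9^{-d}n\tau^{2d}\le|Q_\tau|\le\sum_{k=1}^D(3\tau)^d\sqrt{n/k}
 \le2(3\tau)^d\sqrt{nD}.
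\]
Therefore
\[
 \sqrt D\ge\frac{\tau^d\sqrt n}{2\cdot27^d}=\frac{\sqrt n}{2(54K)^d\,r}.
\]

\emph{Step 3: there are many lines.}
For each $k\le D$, the lines of $L$ with slope $s_k$ cover $Q_{1/2}$, which
has at least $36^{-d}n$ points by \eqref{eq:size}. By the lemma with $t=1/2$,
each of these lines covers at most $(3/2)^d\sqrt{n/k}$ points. So $L$ has at
least $54^{-d}\sqrt{nk}$ lines of slope $s_k$. Summing over $k$ and using
Step 2,
\[
 |L|\ge54^{-d}\sqrt n\sum_{k=1}^D\sqrt k
 \ge\frac23\cdot54^{-d}\sqrt n\,D^{3/2}
 \ge\frac{1}{12\cdot54^{4d}K^{3d}}\cdot\frac{n^2}{r^3}.\qedhere
\]
\end{proof}

If $\Lambda\subset\RR$, then every line of $L$ has real slope and passes
through a real point, so the same bound holds for lines in $\RR^2$.

\end{document}
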